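\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Gaussian eigenstates on a torus with point scatterers]{Gaussian Value Distribution of Eigenstates on a Square Torus with Point Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many delta potentials on the square torus. Šeba conjectured that the eigenfunctions created by such a potential behave like Berry's Gaussian random wave. This is known to fail on tori with Diophantine aspect ratio. We prove that on the square torus it holds along a density one sequence, for moments of every order and at every coupling. We also obtain an asymptotic formula for the number of nodal domains. If there is more than one scatterer, we assume that the differences of their positions are Diophantine.
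\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random Waves and Point Scatterers}

Quantum ergodicity describes the second moment of an eigenfunction at high energy. Berry's conjecture \cite{Berry} describes its whole distribution: at the scale of a wavelength, an eigenfunction of a chaotic planar system should resemble the centred Gaussian field $\Psi$ on $\R^2$ with covariance
\[
\E[\Psi(y)\Psi(y')]=J_0(|y-y'|).
\]
In particular, its moments should be Gaussian. Precise formulations are given in \cite{ABL,Ingremeau}.

Šeba \cite{Seba} conjectured, from numerical experiments in a rectangle, that a single delta potential suffices to produce this behaviour. Keating, Marklof and Winn \cite{KMW} argued against the conjecture for irrational aspect ratios. Kurlberg and Ueberschär \cite{KU2} disproved it for Diophantine aspect ratios by analysing the fourth moment.

On the square torus the Laplace eigenvalues have unbounded multiplicities, and the picture is different. For one scatterer, almost all new eigenfunctions equidistribute in position, by Rudnick and Ueberschär \cite{RU}, and in phase space, by Kurlberg and Ueberschär \cite{KU1}. Yesha \cite{Yesha} proved equidistribution in position for two scatterers with Diophantine difference. All of these results concern second moments.

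\subsection{Higher Moments on the Square Torus}

Letendre and Ueberschär \cite{LU} obtained Gaussian moments in a random model of a point scatterer with growing multiplicities. They left the deterministic problem on the square torus open, noting that attempts to extend the methods available for the Laplacian had not succeeded \cite[\S1.1]{LU}. This paper solves that problem.

For the Laplacian, Bombieri and Bourgain \cite{BB} bounded the number of additive relations among the lattice points on a typical circle. This underlies the random wave behaviour of suitably chosen toral eigenfunctions \cite{Bourgain,BW,Ingremeau}. The frequencies of a new eigenfunction lie on many circles. One of them dominates at weak coupling \cite{KeU}, but for a general interlacing sequence we must control relations between different circles, which share no multiplicative structure.

Let $\T=\R^2/2\pi\Z^2$, with the measure $dx$ normalized to have mass one. Let $x_1,\dots,x_N\in\T$ be the scattering points, and write $\|t\|$ for the distance from $t\in\R$ to $\Z$.

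\begin{defn}
A vector $\beta\in\R^2$ is \emph{Diophantine} if there are $C,\tau>0$ such that $\max_j\|m\beta_j\|\ge Cm^{-\tau}$ for all integers $m\ge1$. The configuration $x_1,\dots,x_N$ is \emph{Diophantine} if $(x_i-x_j)/\pi$ is Diophantine for all $i\ne j$.
\end{defn}

The condition is empty for $N=1$, and almost every configuration satisfies it. Let $\cN$ be the set of sums of two squares, which is the spectrum of $-\Delta$.

\begin{defn}
A sequence $\Lambda$ in $\R\setminus\cN$, with repetitions allowed, is \emph{admissible} if the number of its terms in each component of $\R\setminus\cN$ is uniformly bounded, and $\gg X/\sqrt{\log X}$ of its terms are at most $X$ when $X$ is large.
\end{defn}

Every sequence which interlaces with $\cN$ is admissible.

\subsection{Statement of the Main Result}

For $\lambda\notin\cN$ and a unit vector $d\in\R^N$, consider the superposition of Green's functions
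\begin{equation}\label{eq:G}
G_\lambda(x)=\sum_{\xi\in\Z^2}\frac{c(\xi)}{|\xi|^2-\lambda}e^{i\langle\xi,x\rangle},\qquad c(\xi)=\sum_{j=1}^Nd_je^{-i\langle\xi,x_j\rangle}.
\end{equation}
It is real-valued. Put $g_\lambda=G_\lambda/\|G_\lambda\|_2$.

\begin{thm}\label{thm:main}
There are absolute constants $\gamma_k>0$ with the following property. For every Diophantine configuration and every admissible $\Lambda$, there is a subsequence $\Lambda_\infty\subseteq\Lambda$ of density one such that for all $k\ge1$, $R>0$ and $a\in C^\infty(\T)$,
\[
\int_{\T}a(x)\prod_{j=1}^kg_\lambda\Big(x+\frac{y_j}{\sqrt\lambda}\Big)dx=\E\Big[\prod_{j=1}^k\Psi(y_j)\Big]\int_{\T}a(x)\,dx+O\big((\log\lambda)^{-\gamma_k}\big)
\]
as $\lambda\to\infty$ in $\Lambda_\infty$, uniformly in $d$ and in $|y_1|,\dots,|y_k|\le R$.
\end{thm}

The theorem makes no reference to a spectral equation, so it covers the energy-dependent strong coupling quantization as well as fixed operators. For the latter it reads as follows.

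\begin{cor}\label{cor:op}
Let $\mathcal A\ne-\Delta$ be a real self-adjoint extension, as in Section \ref{sec:ext}, for a Diophantine configuration. Take any real orthonormal basis $\{\varphi_j\}$ of new eigenfunctions, ordered by eigenvalue. Along a density one subsequence, for every $k$, the moment $\int\varphi_j^k\,dx$ tends to $(k-1)!!$ if $k$ is even and to $0$ if $k$ is odd.
\end{cor}

Nazarov and Sodin \cite{NS} proved that the expected number of nodal domains of $\Psi$ contained in the disc $B_R$ of radius $R$ is asymptotic to $c_{NS}\pi R^2$, with $c_{NS}>0$.

\begin{cor}\label{cor:local}
Let $\lambda\to\infty$ in $\Lambda_\infty$, with $d$ depending arbitrarily on $\lambda$.
\begin{enumerate}
\item If $x$ is uniformly distributed in a fixed set $\Omega\subseteq\T$ of positive measure, then the field $y\mapsto g_\lambda(x+y/\sqrt\lambda)$ converges in law to $\Psi$ in $C^m(\overline B_R)$, for all $m$ and $R$.
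\item The number of nodal domains of $g_\lambda$ is $(4\pi^2c_{NS}+o(1))\lambda$.
\end{enumerate}
\end{cor}

In (1) we disregard the event, of probability $O(1/\lambda)$, that a scatterer lies within distance $(R+1)/\sqrt\lambda$ of $x$.

\begin{rem}
The results include the Dirichlet billiard $[0,\pi]^2$ with a scatterer at $(s,t)$, where $s/\pi$ and $t/\pi$ are Diophantine numbers. Odd reflection turns its new eigenfunctions into functions \eqref{eq:G} with the four points $(\pm s,\pm t)$. Its new eigenvalues interlace with the sums of two positive squares, so they form an admissible sequence once any perfect squares are deleted.
\end{rem}

\begin{rem}
The exceptional set cannot be removed, because the scarred eigenfunctions of \cite{KLR} violate the case $k=2$. We do not treat other rational tori or non-Diophantine configurations.
\end{rem}

Our starting point is the key idea of \cite{Yesha}, which builds on \cite{RU}. Under a Diophantine condition, a single circle near $\lambda$ bounds $\|G_\lambda\|_2$ from below for all $d$ at once, and this permits a truncation. The nearest circle, which is the one used there, would lose a fixed power of $\log\lambda$. We use a slightly more distant circle with unusually many lattice points. The resulting bound is so accurate that the triangle inequality over different circles loses only $(\log\lambda)^\epsilon$. The truncated function is then nearly sub-Gaussian. A combinatorial argument (Lemma \ref{lem:relations}) shows that this leaves no room for nontrivial relations between the circles.

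\section{Point Scatterers on the Torus}

\subsection{Self-Adjoint Extensions}\label{sec:ext}

The restriction of $-\Delta$ to the functions in $H^2(\T)$ which vanish at $x_1,\dots,x_N$ has deficiency indices $(N,N)$. A system of point scatterers is a self-adjoint extension $\mathcal A$ of this restriction. We call it \emph{real} if it commutes with complex conjugation, as the usual local delta potentials do. The eigenvalues of $\mathcal A$ outside $\cN$, and their eigenfunctions, are called \emph{new}.

If $\mathcal Af=\lambda f$, then $(\Delta+\lambda)f$ belongs to $H^{-2}(\T)$ and is supported on the scatterers. Hence
\begin{equation}\label{eq:eigen}
(-\Delta-\lambda)f=\sum_jd_j\delta_{x_j}
\end{equation}
for some coefficients $d_j$. Every real new eigenfunction is therefore a multiple of a function \eqref{eq:G}. We verify in Appendix \ref{app:adm} that the new eigenvalues are admissible, so Corollary \ref{cor:op} is a special case of Theorem \ref{thm:main}.

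\subsection{The Unperturbed Spectrum}

We identify $\Z^2$ with $\Z[i]$ and write $E_n=\{\xi:|\xi|^2=n\}$ and $r(n)=\#E_n$. Thus $r(n)=4\sum_{e\mid n}\chi(e)$, where $\chi$ is the nontrivial character modulo $4$. Primes $p\equiv1\pmod4$ are called \emph{split}. We write $n_z$ for the largest divisor of $n$ composed of split primes $p\le z$.

By Landau's theorem, $\#(\cN\cap[1,x])$ is asymptotic to a positive multiple of $x/\sqrt{\log x}$. We use three further estimates. Rieger \cite{Rieger} proved that for $0<h\le x$,
\begin{equation}\label{eq:Rieger}
\#\{n\le x:\ n,n+h\in\cN\}\ll\frac{x}{\log x}\sum_{e\mid h}\frac1e .
\end{equation}
By Halberstam and Richert \cite{HR}, a multiplicative function with $0\le f(p^j)\le(j+1)^2$ satisfies
\begin{equation}\label{eq:HR}
\sum_{n\le x}f(n)\ll\frac{x}{\log x}\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).
\end{equation}
Finally, let $\rho(b,Q)$ be the proportion of pairs $(u,v)$ modulo $Q$ with $u^2+v^2\equiv b$. Tolev's theorem \cite{Tolev} gives, uniformly in $b$ and $Q\le x$,
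\begin{equation}\label{eq:Tolev}
\sum_{\substack{n\le x\\ n\equiv b\ (Q)}}r(n)=\pi\rho(b,Q)x+O\big((Q^{1/2}+x^{1/3})(b,Q)^{1/2}x^{o(1)}\big).
\end{equation}

\section{Gaussian Value Distribution}

We fix an even integer $q\ge2$ and a number $0<\delta\le1/20$, and consider $X<\lambda\le2X$ with $X$ large. Put
\[
L=\log X,\qquad\ell=\log L,\qquad\theta=2^{-1/2},\qquad\mu=L^{\theta-1}.
\]
Unless another range is given, $n$ runs over $\cN\cap[1,3X]$. By \eqref{eq:HR},
\begin{equation}\label{eq:sqrt}
\sum_n\sqrt{r(n)}\ll X\mu .
\end{equation}
Implied constants may depend on the fixed parameters, the configuration and $\Lambda$, but never on $d$.

\subsection{Density One Subsequence}

Divide $(X,2X]$ into $M=\lceil X/\sqrt L\rceil$ equal intervals, called \emph{cells}. ``Almost every cell'' means all but $o(M)$ of them.

\begin{lem}\label{lem:cells}
Any $o(M)$ cells together contain $o(M)$ terms of $\Lambda$.
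\end{lem}

\begin{proof}
A cell $I$ contains $O(1+\#(\cN\cap I))$ terms. Landau's theorem and \eqref{eq:Rieger}, summed over $h\le\sqrt L$, give $\sum_I\#(\cN\cap I)^2\ll M$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

We next single out the circles on which the coefficients $c(\xi)$ are well distributed and additive relations are scarce. Define
\[
w_{k,x}(n)=\sum_{\xi\in E_n}(\xi/|\xi|)^ke^{i\langle\xi,x\rangle}.
\]
Mean squares of these sums appear in \cite{BD} for $k=0$ and in \cite{KU1} for $x=0$. The box argument below is modelled on \cite[Lemma 3.2]{Yesha}.

\begin{lem}\label{lem:twist}
Suppose that $x/\pi$ is Diophantine, or that $x=0$ and $k\ne0$. Then $\sum_n|w_{k,x}(n)|^2\ll(1+|k|)X$.
\end{lem}

\begin{proof}
If $|\xi|=|\eta|\ne0$, then $\xi-\eta$ and $\xi+\eta$ are orthogonal. Hence $\xi-\eta=av$ and $\xi+\eta=ibv$, where $a,b\in\Z$ and $v$ is a primitive vector, unique up to sign. With $u=a+ib$ we have $\xi=uv/2$ and $\eta=-\bar uv/2$. Writing $Z=2\sqrt{3X}/|v|$, we obtain
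\[
\sum_n|w_{k,x}(n)|^2=\frac12\sum_{v\text{ primitive}}\ \sum_{\substack{0<|u|\le Z\\ 2\mid uv}}(-u/\bar u)^ke^{ia\langle v,x\rangle}.
\]
The condition $2\mid uv$ defines a lattice containing $2\Z[i]$.

Let $x=0$ and $k\ne0$. The function $(u/\bar u)^k$ has gradient $O(|k|/|u|)$ and integrates to zero over the disc. So the inner sum is $O(|k|Z)$, and summing over $|v|\le2\sqrt{3X}$ gives $O(|k|X)$.

Now let $\beta=x/\pi$ be Diophantine. For fixed $b$, the function $a\mapsto(u/\bar u)^k$ has total variation $O(|k|)$. By partial summation along progressions of difference $2$, the inner sum is
\begin{equation}\label{eq:inner}
\ll(1+|k|)Z\min\big(Z,\|\langle v,\beta\rangle\|^{-1}\big).
\end{equation}
We claim that for $B\ge1$ and $t>0$,
\begin{equation}\label{eq:box}
\#\{|v|\le B:\ \|\langle v,\beta\rangle\|\le t\}\ll B^2\big(B^{-1}+t^{1/(2\tau+1)}\big).
\end{equation}
Suppose that a square of side $R$ contains three non-collinear such points. Two of their differences have determinant $\pm m$ with $1\le m\le2R^2$, and Cramer's rule gives $\|m\beta_j\|\le4Rt$ for $j=1,2$. This forces $R^{2\tau+1}t\gg1$. Take $R=\min(B,c_0t^{-1/(2\tau+1)})$ with $c_0$ small. If $R<1$ the claim is trivial. Otherwise each square contains only $O(R)$ such points, and \eqref{eq:box} follows.

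In a dyadic range $|v|\asymp B$ we have $B^2Z^2\asymp X$. By \eqref{eq:inner}, and \eqref{eq:box} with $t\asymp Z^{-1/2}$, this range contributes $\ll(1+|k|)X(B^{-1}+Z^{-1/(4\tau+2)})$. The sum over all dyadic ranges is $O((1+|k|)X)$.
\end{proof}

Call $D\subset\Z^2$ \emph{$K$-independent} if there is no relation $\sum_{\xi\in D}m_\xi\xi=0$ with $m_\xi\in\Z$ and $0<\sum|m_\xi|\le K$. If $f$ has frequencies in such a set and $2s\le K$, then expanding $|f|^{2s}$ gives $\|f\|_{2s}^{2s}\le s!\,\|f\|_2^{2s}$.

Let $C_{2s}(n)$ be the supremum of $\|f\|_{2s}/\|f\|_2$ over $f\ne0$ with frequencies in $E_n$. Trivially $1\le C_{2s}(n)\le\sqrt{r(n)}$. If $E_n$ is a union of $P$ sets which are $K$-independent, then the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:Lambda}
C_{2s}(n)\le\sqrt{Ps}\qquad(2s\le K).
\end{equation}
Let $T_K(j)$ be the number of vectors in $\Z^{2^j}$ whose entries have absolute values summing to at most $K$. Then
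\[
T_K(j)\le\min\big\{(2K+1)^{2^j},\ (2^{j+1}+1)^K\big\}.
\]
The idea of exploiting the rapid growth of the prime factors of a typical $n$ is due to Bombieri and Bourgain \cite{BB}.

\begin{lem}\label{lem:indep}
Uniformly in $K\ge1$ and $y\ge2$, all but $O(XLy^{-1/2})$ values of $n$ have the following property. Let $p_1<\dots<p_s$ be the split primes greater than $y$ which divide $n$. If $T_K(j)^2\le p_j$ for every $j$, then $E_n$ is a union of $r(n_y)$ sets which are $K$-independent.
\end{lem}

\begin{proof}
Discard the $O(X/y)$ integers divisible by the square of a prime greater than $y$. Fix a Gaussian prime above each split prime, and let $\pi_j$ be the one above $p_j$. Put $D_0=\{1\}$ and $D_j=\pi_jD_{j-1}\cup\bar\pi_jD_{j-1}$. Then $E_n$ is the union of the $r(n_y)$ sets $\eta D_s$ with $|\eta|^2=n/(p_1\cdots p_s)$.

Suppose that $n$ satisfies the hypothesis but $D_s$ is not $K$-independent. Take the least $j$ for which $D_j$ is not $K$-independent. A relation in $D_j$ reads $\pi_jA+\bar\pi_jB=0$, where $A$ and $B$ are integer combinations of the elements of $D_{j-1}$. By the minimality of $j$, one of $A,B$ is nonzero. Hence both are, and $\pi_j/\bar\pi_j=-B/A$. This quotient determines $p_j$.

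Given $m=p_1\cdots p_{j-1}$, there are thus at most $T_K(j)$ possibilities for $p_j$, each of them at least $T_K(j)y^{1/2}$. So at most $3X/(my^{1/2})$ values of $n$ arise from $m$. Sum over $m\le3X$.
\end{proof}

We call $n$ \emph{regular} if
\begin{enumerate}
\item[(i)] $r(n)\ge L^{1/3}$;
\item[(ii)] $|w_{k,x_i-x_j}(n)|\le L^{3/10}$ for all $i,j$ and $|k|\le\ell$, except when $k=0$ and $i=j$;
\item[(iii)] $E_n$ is a union of at most $L^\delta$ sets which are $L$-independent.
\end{enumerate}
Expanding $|c(\xi)|^2$ and using (i) and (ii), we find that for regular $n$ and every unit vector $d$,
\begin{equation}\label{eq:Gram}
\sum_{\xi\in E_n}|c(\xi)|^2(\xi/|\xi|)^k=r(n)\big(\mathbf 1_{k=0}+O(L^{-1/30})\big)\qquad(|k|\le\ell).
\end{equation}

\begin{lem}\label{lem:regular}
There is $\gamma>0$, depending only on $\delta$, such that
\[
\#\{n\text{ irregular}\}\ll XL^{-1/2-\gamma},\qquad\sum_{n\text{ irregular}}C_q(n)\sqrt{r(n)}\ll X\mu L^{-\gamma}.
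\]
\end{lem}

\begin{proof}
For $\sigma\in\{0,1/2\}$ put $\mu_\sigma=L^{2^{\sigma-1}-1}$, so that $\mu_0=L^{-1/2}$ and $\mu_{1/2}=\mu$. We first show that for some $\gamma'=\gamma'(\delta)>0$,
\begin{equation}\label{eq:small}
\sum_{n\text{ irregular}}r(n)^\sigma\ll X\mu_\sigma L^{-\gamma'}.
\end{equation}

For any $s>0$, the $n$ which violate (i) contribute at most
\[
L^{s/3}\sum_nr(n)^{\sigma-s}\ll XL^{s/3+2^{\sigma-s-1}-1},
\]
by \eqref{eq:HR}. The derivative of the exponent at $s=0$ is $1/3-2^{\sigma-1}\log2<0$, so a small $s$ gives a saving.

By Lemma \ref{lem:twist}, only $O(\ell^2XL^{-3/5})$ integers violate (ii). By Cauchy--Schwarz they contribute $O(\ell XL^{-3/10})$ when $\sigma=1/2$. This suffices, since $1-\theta<0.293$.

For (iii), take $K=L$ and $y=\exp(L^\delta)$. By \eqref{eq:HR}, uniformly in $z\ge3$,
\begin{equation}\label{eq:smooth}
\sum_nr(n)^\sigma r(n_z)\ll X\mu_\sigma(\log z)^{0.71}.
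\end{equation}
Hence the $n$ with $r(n_z)>(\log z)^{0.9}$ for some $z=y^{2^i}$, $i\ge0$, contribute $O(X\mu_\sigma L^{-0.19\delta})$. For any other $n$ we have $r(n_y)\le L^\delta$. Moreover, choosing such a $z$ with $p_j\le z<p_j^2$, we get $2^j\le r(n_z)\le(2\log p_j)^{0.9}$. As $\log p_j\ge L^\delta$, it follows that
\[
\log T_L(j)\le2^j\log(2L+1)\le\tfrac12\log p_j .
\]
Lemma \ref{lem:indep} now gives (iii), apart from $O(XLy^{-1/2})$ exceptions, which are negligible by Cauchy--Schwarz. This proves \eqref{eq:small}.

To insert $C_q(n)$, apply Lemma \ref{lem:indep} again, now with $K=q$ and $y=\exp(\ell^3)$. All but $O(Xe^{-\ell^2})$ values of $n$ satisfy $r(n)\le e^{\ell^2}$, and for these $T_q(j)\le r(n)^q\le y^{1/2}$. So $C_q(n)\ll\sqrt{r(n_y)}$ with $O(Xe^{-\ell^2})$ exceptions. The exceptions are negligible, because $C_q(n)\le\sqrt{r(n)}$ and $\sum_nr(n)^2\ll XL$. By \eqref{eq:small} and \eqref{eq:smooth}, the remaining irregular $n$ contribute
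\[
\ll\Big(\sum_{n\text{ irregular}}\sqrt{r(n)}\Big)^{1/2}\Big(\sum_nr(n_y)\sqrt{r(n)}\Big)^{1/2}\ll X\mu\,\ell^2L^{-\gamma'/2}.
\]
Take $\gamma=\gamma'/3$.
\end{proof}

From now on we put $\epsilon=\min(\gamma,\delta)/10$.

\subsection{Lower Bound for the $L^2$-norm of $G_\lambda$}

Let $\kappa=\frac12\theta\log2$ and $H=\lfloor L^{\kappa+2\epsilon}/\mu\rfloor$. Since $\kappa+1-\theta=0.537\ldots$, we have $\sqrt L<H<L$.

\begin{lem}\label{lem:rich}
For all but $o(X)$ integers $t\in(X,2X]$, the interval $(t,t+H]$ contains an integer $n$ with $\sqrt{r(n)}\ge L^{\kappa-\epsilon}$.
\end{lem}

\begin{proof}
We use a second moment argument with a damped version of $r(n)$, in the manner of Hooley \cite{Hooley}. Let $\mathcal P$ be the set of split primes in $(L,X^{1/\ell^2}]$, and let $\omega(n)$ count the primes of $\mathcal P$ which divide $n$. The other split primes up to $3X$ have reciprocal sum $O(\log\ell)$. Put $\nu(n)=r(n)\theta^{\omega(n)}$ if $n\equiv1\pmod4$, and $\nu(n)=0$ otherwise. Let
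\[
V=\prod_{p\in\mathcal P}\Big(1-\frac{2(1-\theta)}p\Big)=\mu L^{o(1)},\qquad\mathfrak s(h)=\sum_{e\mid h,\ e\text{ odd}}\frac1e .
\]
In this proof $n$ runs over $\cN\cap(X,2X]$. We claim that, uniformly for $0<h\le L$ with $4\mid h$,
\begin{equation}\label{eq:nu}
\sum_n\nu(n)\sim\frac\pi2VX,\qquad\sum_n\nu(n)\nu(n+h)\le(8+o(1))\,\mathfrak s(h)V^2X .
\end{equation}
The second sum vanishes if $4\nmid h$.

We have $\theta^{\omega(n)}=\sum_{m\mid n}(\theta-1)^{\omega(m)}$, where $m$ runs over squarefree products of primes of $\mathcal P$. By the Bonferroni inequalities, restricting to $\omega(m)\le J$ gives an upper bound for even $J$ and a lower bound for odd $J$. Take $J=20\ell+O(1)$, so that $m\le X^{O(1/\ell)}$. For the second sum, apply this to $n(n+h)$. No prime of $\mathcal P$ divides $h$, so each $m\mid n(n+h)$ factors uniquely as $m_1m_2$ with $m_1\mid n$ and $m_2\mid n+h$.

Now insert Lemma \ref{lem:corr}. Its error terms total $X^{9/10+o(1)}$. After dividing the main terms by $\pi X/2$ and $8\mathfrak s(h)X$ respectively, we may drop the condition $\omega(m)\le J$ at a cost of at most $\sum_{j>J}(2\ell)^j/j!\ll L^{-10}$. What remains are the products
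\[
\prod_{p\in\mathcal P}\Big(1-(1-\theta)\frac{2p-1}{p^2}\Big)\sim V,\qquad\prod_{p\in\mathcal P}\Big(1-2(1-\theta)\frac{2p-1}{p(p+1)}\Big)\sim V^2 .
\]
This proves \eqref{eq:nu}.

Let $\nu^*$ be the restriction of $\nu$ to those $n\in(X,2X]$ for which $\nu(n)\le L^{\kappa+\epsilon}$ and $\sqrt{r(n)}\ge L^{\kappa-\epsilon}$. For small fixed $s>0$, \eqref{eq:HR} gives
\[
\sum_n\nu(n)^{1+s}\ll XL^{\theta2^{s/2}-1+o(1)},\qquad\sum_n\nu(n)r(n)^{-s/2}\ll XL^{\theta2^{-s/2}-1+o(1)}.
\]
Since $\theta2^{\pm s/2}=\theta\pm\kappa s+O(s^2)$, it follows that
\[
\sum_n\big(\nu(n)-\nu^*(n)\big)\ll X\mu L^{-\epsilon s+O(s^2)+o(1)}=o(VX).
\]

Put $Y(t)=\sum_{t<n\le t+H}\nu^*(n)$ for $t\in\Z$. Then $\sum_tY(t)\sim\frac\pi2HVX$. We use $\nu^*\le L^{\kappa+\epsilon}$ on the diagonal and $\nu^*\le\nu$ elsewhere, and obtain
\[
\sum_tY(t)^2\le O(L^{\kappa+\epsilon}HVX)+(16+o(1))V^2X\sum_{\substack{0<h<H\\4\mid h}}(H-h)\mathfrak s(h).
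\]
The mean value of $\mathfrak s$ is $\sum_{e\text{ odd}}e^{-2}=\pi^2/8$, so the last sum is asymptotic to $\pi^2H^2/64$. Also $HV=L^{\kappa+2\epsilon+o(1)}$. Hence
\[
\sum_tY(t)^2\le(1+o(1))\Big(\frac\pi2HV\Big)^2X .
\]
By Cauchy--Schwarz, $Y(t)>0$ for at least $(1-o(1))X$ integers $t$, all of which lie in $(X-H,2X]$.
\end{proof}

\begin{lem}\label{lem:norm}
For almost every cell $I$, we have $\|G_\lambda\|_2\gg\mu L^{-3\epsilon}$ for all $\lambda\in I\setminus\cN$ and all $d$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regular}, there are $O(X\mu L^{-\gamma-\kappa+\epsilon})$ irregular $n$ with $\sqrt{r(n)}\ge L^{\kappa-\epsilon}$. They meet $(t,t+H]$ for only $O(XL^{3\epsilon-\gamma})=o(X)$ integers $t$. So by Lemma \ref{lem:rich}, almost every cell lies within distance $H$ of a regular $n$ with $\sqrt{r(n)}\ge L^{\kappa-\epsilon}$. Keep only the frequencies in $E_n$ and apply \eqref{eq:Gram} with $k=0$. This gives $\|G_\lambda\|_2\gg\sqrt{r(n)}/H\ge\mu L^{-3\epsilon}$.
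\end{proof}

\subsection{Truncation}

Let $W=\exp(\ell^2)$, and let $\mathcal R$ be the set of regular $n$ with $|n-\lambda|\le W$. Let $f_\lambda$ be the part of the Fourier series of $g_\lambda$ with $|\xi|^2\in\mathcal R$, and put $\alpha_n=(|n-\lambda|\,\|G_\lambda\|_2)^{-1}$.

\begin{lem}\label{lem:trunc}
For almost every cell $I$, all $\lambda\in I\setminus\cN$ and all $d$,
\[
\sum_{n\in\mathcal R}\alpha_n\sqrt{r(n)}\le L^{4\epsilon},\qquad\|g_\lambda-f_\lambda\|_q\le L^{-\epsilon}.
\]
\end{lem}

\begin{proof}
On average, $O(1)$ elements of $\cN$ lie within distance $\sqrt L$ of a cell, and $O(L^{-\gamma})$ of them are irregular. So for almost every cell there are at most $\ell$ such elements, all regular. Each has $\alpha_n\sqrt{r(n)}\ll1$ by \eqref{eq:Gram}.

For any $h(n)\ge0$, interchanging the sums gives
\[
\frac1M\sum_I\sup_{\lambda\in I}\sum_{\sqrt L<|n-\lambda|\le W}\frac{h(n)}{|n-\lambda|}\ll\frac{\ell^2}X\sum_nh(n).
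\]
By \eqref{eq:sqrt}, Lemma \ref{lem:regular} and Markov's inequality, throughout almost every cell we therefore have
\[
\sum_{\sqrt L<|n-\lambda|\le W}\frac{\sqrt{r(n)}}{|n-\lambda|}\le\ell^3\mu,\qquad\sum_{\substack{\sqrt L<|n-\lambda|\le W\\ n\text{ irregular}}}\frac{C_q(n)\sqrt{r(n)}}{|n-\lambda|}\le\ell^3\mu L^{-\gamma}.
\]
Together with Lemma \ref{lem:norm}, the first bound gives $\sum_{\mathcal R}\alpha_n\sqrt{r(n)}\ll\ell^3L^{3\epsilon}$. By the second, the irregular $n$ with $|n-\lambda|\le W$ contribute $O(\ell^3L^{3\epsilon-\gamma})$ to $\|g_\lambda-f_\lambda\|_q$.

It remains to treat all $n\in\cN$ with $|n-\lambda|>W$. Let $1/q+1/q'=1$. The same averaging shows that throughout almost every cell
\[
\sum_{n\in\cN,\ |n-\lambda|>W}\frac{r(n)}{|n-\lambda|^{q'}}\le\ell W^{1-q'},
\]
where the terms $n>3X$ contribute only $O(X^{1-q'})$. By the Hausdorff--Young inequality, this part of $G_\lambda$ has $L^q$-norm $O(\ell W^{-1/q})$. This is smaller than any power of $1/L$, and Lemma \ref{lem:norm} completes the proof.
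\end{proof}

\subsection{Additive Relations}

We now show that for a nearly sub-Gaussian trigonometric sum, control of the equations in two frequencies implies control of all longer equations. A principle of this kind is known for lacunary series \cite{AB}.

Let $b\ge0$ be an even, finitely supported function on $\Z^2$ with $b(0)=0$, and let $F(x)=\sum b(\xi)e^{i\langle\xi,x\rangle}$. The \emph{weight} of a tuple $(\xi_1,\dots,\xi_k)$ is $\prod b(\xi_j)$. The tuple is \emph{irreducible} if no nonempty proper subsum vanishes. Let $U_k(t)$ be the total weight of the irreducible $k$-tuples with sum $t$, and put
\[
u_2=\sup_{t\ne0}U_2(t),\qquad u_k=\sup_{t\in\Z^2}U_k(t)\quad(k\ne2).
\]
Define $\beta_2=1/10$ and $\beta_k=\beta_{k-1}/(4k+4)$ for $k\ge3$.

\begin{lem}\label{lem:relations}
Let $k\ge2$ and $1\le S\le L^{\beta_k/k}$. Suppose that $u_1,u_2\le L^{-1/10}$, and that $\|F\|_{2s}\le S\sqrt s$ for all integers $1\le s\le L/2$. Then $u_j\ll_kL^{-\beta_k}$ for all $j\le k$.
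\end{lem}

\begin{proof}
We use induction on $k$, the case $k=2$ being a hypothesis. Let $k\ge3$, and fix $t$ with $U=U_k(t)>0$. Since $b$ is even, also $U_k(-t)=U$. Put $m=\lceil L^{4\beta_k}\rceil$.

Choose $2m$ irreducible $k$-tuples independently, the first $m$ with sum $t$ and the others with sum $-t$. Each tuple is chosen with probability equal to its weight divided by $U$. Concatenate them into a sequence of length $2mk$, made of $2m$ blocks. Call the sequence \emph{rigid} if the blocks are the only sets of $k$ positions whose entries sum to $t$ or $-t$.

Any other set of $k$ positions meets some block in $j$ positions, with $0<j<k$. Condition on all the other blocks. For the set to have sum $\pm t$, these $j$ entries must add up to one of at most two prescribed vectors. By irreducibility they cannot add up to zero. For a prescribed nonzero sum, they have total weight at most $u_j$. The other $k-j$ entries of the block then also have a prescribed sum. Their total weight is at most a Fourier coefficient of $F^{k-j}$, which is $O_k(S^k)$. There are at most $(2mk)^k$ sets of positions, so by the induction hypothesis
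\[
\mathbb P(\text{the sequence is not rigid})\ll_k\frac{m^kS^kL^{-\beta_{k-1}}}U\ll_k\frac{L^{-3\beta_k}}U .
\]
If this probability exceeds $1/2$, then $U\ll_kL^{-3\beta_k}$ and we are done.

Otherwise the rigid sequences have total weight at least $U^{2m}/2$. For each unordered partition of the positions into sets of size $k$, fix a permutation which carries the blocks to that partition, and apply it to all rigid sequences. Rigidity allows us to recover the partition from the permuted sequence, so no sequence is produced twice. All of the sequences have sum zero. Therefore
\[
\frac{U^{2m}}2\cdot\frac{(2mk)!}{(k!)^{2m}(2m)!}\le\int_{\T}F^{2mk}\,dx\le\big(S\sqrt{mk}\big)^{2mk}.
\]
Take $2m$-th roots, using $(2mk)!\ge(2mk/e)^{2mk}$ and $(2m)!\le(2m)^{2m}$. Since $k\ge3$, we get
\[
U\ll_kS^km^{1-k/2}\le S^km^{-1/2}\le L^{-\beta_k}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

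Take $\delta=\beta_q/q$, and let $\lambda$ lie in a cell for which Lemma \ref{lem:trunc} holds. Write $f=f_\lambda$ and $b(\xi)=|\hat f(\xi)|$, so that $b\le\sqrt N\alpha_n$ on $E_n$. By (iii), \eqref{eq:Lambda} and Lemma \ref{lem:trunc},
\[
\|F\|_{2s}\le\sqrt{NL^\delta s}\sum_{n\in\mathcal R}\alpha_n\sqrt{r(n)}\le L^\delta\sqrt s\qquad(2s\le L).
\]
By (i) we have $\sum_{\mathcal R}\alpha_n\le L^{4\epsilon-1/6}$, and $4\epsilon\le1/50$. Two circles with different centres meet in at most two points, so
\[
u_1\le\sqrt N\sum_{n\in\mathcal R}\alpha_n\le L^{-1/10},\qquad u_2\le2N\Big(\sum_{n\in\mathcal R}\alpha_n\Big)^2\le L^{-1/10}.
\]
Lemma \ref{lem:relations} with $S=L^\delta$ gives $u_j\ll L^{-\beta_q}$ for $j\le q$. Note also that $U_2(0)=\|f\|_2^2\le1$.

For $k\le q$ and $\zeta\in\Z^2$ we have
\begin{equation}\label{eq:moment}
\int_{\T}e^{-i\langle\zeta,x\rangle}\prod_{j=1}^kf\Big(x+\frac{y_j}{\sqrt\lambda}\Big)dx=\sum_{\xi_1+\dots+\xi_k=\zeta}\ \prod_{j=1}^k\hat f(\xi_j)e^{i\langle\xi_j,y_j\rangle/\sqrt\lambda}.
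\end{equation}
By repeatedly removing a minimal vanishing subsum, we split each tuple into irreducible parts, each with sum $0$ or $\zeta$. The tuples in which some part is not a pair $(\xi,-\xi)$ have total weight $O(L^{-\beta_q})$. If $\zeta\ne0$ or $k$ is odd, these are all the tuples.

In the remaining case we sum over the pairings of $\{1,\dots,k\}$. A tuple which is compatible with two pairings contains two pairs carrying the same $\pm\xi$. Such tuples have total weight $\ll\sum b(\xi)^4\le u_1^2$. Hence, uniformly in $\zeta$, the sum \eqref{eq:moment} equals
\[
\mathbf 1_{\zeta=0}\sum_{\text{pairings}}\ \prod_{\{i,j\}}\Gamma(y_i-y_j)+O(L^{-\beta_q}),\qquad\Gamma(y)=\sum_\xi b(\xi)^2e^{i\langle\xi,y\rangle/\sqrt\lambda}.
\]

For bounded $y$, we may replace $\xi/\sqrt\lambda$ by $\xi/|\xi|$ in $\Gamma(y)$ at a cost of $O(W/X)$. We then use the expansion
\[
e^{it\cos\phi}=\sum_{j\in\Z}i^jJ_j(t)e^{ij\phi},\qquad|J_j(t)|\le\frac{(t/2)^{|j|}}{|j|!},
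\]
with $t=|y|$. The terms with $|j|>\ell$ contribute $O(1/L)$. Since $\sum_{\mathcal R}\alpha_n^2r(n)\ll1$, the terms with $0<|j|\le\ell$ contribute $O(L^{-1/30})$ by \eqref{eq:Gram}. The term $j=0$ is $J_0(|y|)\|f\|_2^2$. Thus $\Gamma(y)=J_0(|y|)+O(L^{-\epsilon})$. By Wick's formula, \eqref{eq:moment} equals
\[
\mathbf 1_{\zeta=0}\,\E\Big[\prod_{j=1}^k\Psi(y_j)\Big]+O(L^{-\epsilon}).
\]

In particular $\|f\|_q\ll1$. By Hölder's inequality and Lemma \ref{lem:trunc}, we may therefore replace $f$ by $g_\lambda$ on the left of \eqref{eq:moment}, with a further error $O(L^{-\epsilon})$. Summing against the Fourier coefficients of $a$ proves the asymptotic formula for all $k\le q$, with an exponent $\epsilon$ depending only on $q$.

Let $X$ run over the powers of $2$. By Lemma \ref{lem:cells} and admissibility, the terms of $\Lambda$ in the retained cells form a subsequence $\Lambda_q$ of density one. The usual diagonal construction gives a density one subsequence $\Lambda_\infty$ such that $\Lambda_\infty\setminus\Lambda_q$ is finite for every even $q$. \qed

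\subsection{Proof of Corollary \ref{cor:local}}

Write $\Psi_\lambda(y)=g_\lambda(x+y/\sqrt\lambda)$. Each norm $\|g_\lambda\|_{2k}$ stays bounded, so approximation in $L^2$ extends the limit in Theorem \ref{thm:main} to $a=\mathbf 1_\Omega$. Gaussian vectors are determined by their moments, so the finite-dimensional distributions of $\Psi_\lambda$ converge to those of $\Psi$.

Outside the disregarded event, $\Delta\Psi_\lambda+\Psi_\lambda=0$ on $B_{R+1}$. The mean of $\|\Psi_\lambda\|^2_{L^2(B_{R+1})}$ is bounded. Interior elliptic estimates therefore give tightness in $C^m(\overline B_R)$, and (1) follows.

For (2) we use an integral-geometric argument, as in \cite{NS,Ingremeau}. Let $|D(x)|$ be the Euclidean area of the nodal domain of $g_\lambda$ containing $x$. At each singularity $g_\lambda$ tends to $+\infty$ or to $-\infty$, so at most $N$ nodal domains adjoin a singularity. The others have Dirichlet eigenvalue $\lambda$, and the Faber--Krahn inequality gives them area at least $1/(C_0\lambda)$ for a constant $C_0$. We take $C_0$ so large that bounded nodal domains of $\Psi$ also have area at least $1/C_0$. The number of nodal domains of $g_\lambda$ is then
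\[
4\pi^2\lambda\int_{\T}\Phi_\lambda(x)\,dx+O(1),\qquad\Phi_\lambda(x)=\min\Big(C_0,\frac1{\lambda|D(x)|}\Big).
\]

For $\psi\in C^1(\overline B_R)$ with $\psi(0)\ne0$, let $D_R$ be the component of $\{\psi\ne0\}\cap B_R$ containing $0$. Put $\Phi_R^+(\psi)=\min(C_0,1/|D_R|)$. Put $\Phi_R^-(\psi)=\Phi_R^+(\psi)$ if $\overline D_R\subset B_R$, and $\Phi_R^-(\psi)=0$ otherwise. For large $\lambda$, outside the disregarded event,
\[
\Phi_R^-(\Psi_\lambda)\le\Phi_\lambda(x)\le\Phi_R^+(\Psi_\lambda).
\]
If $\psi(0)\ne0$ and $0$ is a regular value of $\psi$, then $\Phi_R^+$ is upper semicontinuous and $\Phi_R^-$ is lower semicontinuous at $\psi$. By Bulinskaya's lemma this applies to $\Psi$ almost surely.

Let $D$ be the nodal domain of $\Psi$ containing $0$. Apply (1) and then let $R\to\infty$. We find that every limit point of $\int\Phi_\lambda\,dx$ lies between
\[
c^-=\E\big[\mathbf 1_{D\text{ bounded}}/|D|\big]\qquad\text{and}\qquad c^+=\E\big[1/|D|\big].
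\]
By stationarity, $\pi R^2c^-$ is at least the expected number of nodal domains of $\Psi$ inside $B_R$, and $\pi R^2c^+$ is at most the expected number which meet $B_R$. These two counts differ by at most one plus the number of zeros on $\partial B_R$, whose mean is $O(R)$ by the Kac--Rice formula. Hence $c^-=c^+=c_{NS}$. \qed

\appendix

\section{}

We evaluate the sums used in Lemma \ref{lem:rich}. Shifted sums of this type are classical; compare \cite{Hooley}.

\begin{lem}\label{lem:corr}
Let $0<h\le L$ with $4\mid h$. Let $m_1,m_2\le X^{O(1/\ell)}$ be coprime squarefree products of split primes greater than $L$. Then, summing over $X<n\le2X$ with $n\equiv1\pmod4$,
\begin{align*}
\sum_{m_1\mid n}r(n)&=\frac\pi2X\prod_{p\mid m_1}\frac{2p-1}{p^2}+O(X^{9/10}),\\
\sum_{m_1\mid n,\ m_2\mid n+h}r(n)r(n+h)&=8\mathfrak s(h)X\prod_{p\mid m_1m_2}\frac{2p-1}{p(p+1)}+O(X^{9/10}).
\end{align*}
\end{lem}

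\begin{proof}
The density $\rho(b,Q)$ is multiplicative in $Q$, and $\rho(1,4)=1/2$. For odd $p$ and nonzero $t\in\Z_p$ put $r_p(t)=\sum_{p^i\mid t}\chi(p)^i$. Then
\begin{equation}\label{eq:local}
\rho(b,p^j)=\Big(1-\frac{\chi(p)}p\Big)\int_{b+p^j\Z_p}r_p(t)\,dt .
\end{equation}
Indeed, the distribution of $u^2+v^2$ on $\Z_p$ is invariant under multiplication by units. Its valuation equals $i$ with probability $(i+1)(1-1/p)^2p^{-i}$ if $p$ is split, and with probability $\mathbf 1_{2\mid i}(1-p^{-2})p^{-i}$ otherwise. In particular $\rho(0,p)=(2p-1)/p^2$ for split $p$, and the first formula follows from \eqref{eq:Tolev}.

Since $n+h\equiv1\pmod4$, we have
\[
r(n+h)=8\sum_{e\mid n+h,\ e<\sqrt{n+h}}\chi(e)
\]
unless $n+h$ is a square. The squares contribute $X^{1/2+o(1)}$. Only odd $e$ coprime to $m_1$ occur. For each of them, $n$ lies in one class $b$ modulo $Q=4m_1[m_2,e]\le X^{1/2+o(1)}$, and $(b,Q)\le m_1h$. Write $\rho_e=\rho(b,Q)$, and put $\rho_e=0$ for all other $e$. By \eqref{eq:Tolev}, the second sum equals
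\[
8\pi\int_X^{2X}\sum_{e<\sqrt{t+h}}\chi(e)\rho_e\,dt+O(X^{5/6+o(1)}).
\]

On odd integers write $\rho_e=\rho_1\phi(e)/e$. The function $\phi$ is multiplicative. By \eqref{eq:local}, for $j\ge1$ we have $\phi(p^j)=1-\chi(p)/p$ if $p\nmid m_1m_2h$, and $\phi(p^j)\ll jp$ in general. Hence $\phi=1*\psi$ with $\sum_e|\psi(e)|e^{-1/2}\le X^{o(1)}$. Since $\sum_{e>z}\chi(e)/e\ll z^{-1/2}$ for all $z>0$, it follows that $\sum_{e>z}\chi(e)\rho_e\ll z^{-1/2}X^{o(1)}$. We may thus complete the series at a total cost of $X^{3/4+o(1)}$.

The completed series is $L(1,\chi)$ times an absolutely convergent series, so it equals its Euler product. The factor at $2$ is $1/2$. The factor at $p\mid m_1$ is $(2p-1)/p^2$. The factor at $p\mid m_2$ is
\[
\Big(1-\frac1p\Big)\Big(\frac1p+\sum_{j\ge1}p^{-j}\Big)=\frac{2p-1}{p^2}.
\]
At any other odd prime, with $p^v\,\|\,h$, formula \eqref{eq:local} gives the factor
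\[
\Big(1-\frac{\chi(p)}p\Big)\sum_{\substack{i,j\ge0\\\min(i,j)\le v}}\frac{\chi(p)^{i+j}}{p^{\max(i,j)}}=\Big(1+\frac{\chi(p)}p\Big)\sum_{i=0}^vp^{-i}.
\]
Since $\prod_{p>2}(1+\chi(p)/p)=2/\pi$, the second formula follows.
\end{proof}

\section{}\label{app:adm}

It remains to count the new eigenvalues of a fixed extension. The argument follows that of \cite[Appendix A]{Yesha}.

\begin{lem}
For a Diophantine configuration, the new eigenvalues of a real extension $\mathcal A\ne-\Delta$, counted with multiplicity, form an admissible sequence.
\end{lem}

\begin{proof}
The eigenvalue counting functions of $\mathcal A$ and $-\Delta$ differ by at most $N$ \cite{BS}. So each component of $\R\setminus\cN$ contains at most $2N$ eigenvalues of $\mathcal A$, and each $n\in\cN$ has multiplicity at most $r(n)+2N$.

Let $n$ be regular, and let $\mathcal Af=nf$ with $f$ real. Taking Fourier coefficients in \eqref{eq:eigen} gives $c(\xi)=0$ on $E_n$. By \eqref{eq:Gram} this forces $d=0$, so $f$ is a Laplace eigenfunction.

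By \eqref{eq:Gram} again, evaluation at $x_1,\dots,x_N$ maps the Laplace eigenspace onto $\mathbb C^N$. If the domain of $\mathcal A$ contained this whole eigenspace, it would therefore contain $H^2(\T)$, and $\mathcal A$ would equal $-\Delta$. Thus a regular $n$ has multiplicity at most $r(n)-1$.

Comparing the two counting functions and using Lemma \ref{lem:regular}, we find at least
\[
\#(\cN\cap(X,2X])-O(XL^{-1/2-\gamma})\gg X/\sqrt L
\]
new eigenvalues in $(X,2X]$.
\end{proof}

\end{document}
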